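# Cohomogeneity one RCD spaces: classification and a Grove–Ziller theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which cohomogeneity one actions of compact Lie groups preserve an RCD structure, with no non-collapsing assumption. Every such space also carries an invariant non-collapsed RCD$(0,n)$ structure. It carries an invariant structure with positive Ricci lower bound if and only if it is compact with finite fundamental group. This strengthens the main theorems of Corro, Núñez-Zimbrón and Santos-Rodríguez and answers both of their questions.

## 1. Introduction

Let $G$ be a compact Lie group, not necessarily connected, and let $H$ be a closed subgroup. Put $M=G/H$ and $n=1+\dim M$. A *model* is a connected $G$-space of one of the following types, where $K$ and $K_\pm$ are closed subgroups containing $H$.

* **Type I.** The space $X(K_-,K_+)$ obtained from $[0,\ell]\times M$ by projecting the two ends onto $G/K_-$ and $G/K_+$.
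* **Type II.** The space obtained from $[0,\infty)\times M$ by projecting the end onto $G/K$.
* **Type III.** The space $\mathbb R\times M$, or the mapping torus of $gH\mapsto gwH$ for some $w\in N_G(H)$.

The spaces $K_\pm/H$ and $K/H$ are the *links* of the model. An *invariant RCD$(\kappa,N)$ structure* consists of a $G$-invariant metric inducing the topology and a $G$-invariant measure of full support, which together satisfy RCD$(\kappa,N)$. We always take $N<\infty$. The structure is *non-collapsed* if the measure is $\mathcal H^N$.

### Previous results

Extending [GKMS], Corro, Núñez-Zimbrón and Santos-Rodríguez showed that an RCD space on which $G$ acts by measure-preserving isometries with one-dimensional orbit space is equivariantly homeomorphic to a model [CNS, Theorem A and §3]. They also proved the following.

1. If the space is **non-collapsed**, its links of dimension at least two admit positive Ricci curvature (Theorems A and D). If it is also closed and $n\le4$, it is homeomorphic to an Alexandrov space (Theorem E).
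2. A type I model whose links are circles or have positive Ricci curvature has an invariant RCD$(\kappa,N)$ structure for **some $\kappa\le0$**, with $N=\dim G+1+\max\dim K_\pm/H>n$ (Theorem B).
3. One can achieve $\kappa\geq0$ for cones and suspensions over such links. One can also achieve $\kappa=0$, with $N>n$, for type II models whose link is a circle or is simply connected.

They asked whether every cohomogeneity one RCD space has an invariant RCD$(0,N)$ structure. They also asked whether, in type I, a finite fundamental group allows $\kappa>0$. For smooth manifolds both statements are theorems of Grove and Ziller [GZ].

For collapsed spaces, [CNS] gives no restriction on the links beyond homogeneity. Its method needs tangent cones to be metric cones, which can fail under collapse [PW].

### New results

Call a link *admissible* if it is a point, two points, a circle, or connected with finite fundamental group.

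**Theorem 1.** *For a model $X$ of dimension $n$, the following are equivalent.*

*(a) $X$ has an invariant RCD$(\kappa,N)$ structure for some $\kappa\in\mathbb R$ and $N<\infty$.*

*(b) Every link of $X$ is admissible.*

*(c) $X$ has an invariant non-collapsed RCD$(0,n)$ structure.*

Thus collapse produces no new equivariant homeomorphism types. For example, the suspensions of $T^2$ and $S^1\times S^2$ carry no RCD structure invariant under $T^2$ and $S^1\times SO(3)$, respectively. The dimension parameter in (c) is the smallest possible.

**Theorem 2.** *Let $X$ satisfy the conditions of Theorem 1. Then $X$ has an invariant RCD$(\kappa,N)$ structure with $\kappa>0$ and $1<N<\infty$ if and only if $X$ is compact and $\pi_1(X)$ is finite. In that case the structure can be chosen non-collapsed if some link has positive dimension. Otherwise $N$ can be any number greater than $n$.*

In the last case $X$ is an interval bundle with boundary, and we make no claim about $N=n$.

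**Corollary 3.** *A cohomogeneity one RCD space, possibly collapsed, of topological or essential dimension at most $4$ is equivariantly homeomorphic to a complete Riemannian orbifold with sectional curvature bounded below.*

This removes the non-collapsing hypothesis from [CNS, Theorem E].

The main step is (a)⇒(b). Let $V(t)$ be the density of the measure with respect to the distance $t$ from an end orbit with connected link $F$. We show that $V(t)\le Ct^2$ if $\dim F\ge2$, while $V(t)\ge ct$ if $\pi_1(F)$ is infinite.

Navarro, Pan and Zhu [NPZ] recover a $W^{1,2}$ Riemannian metric and combine the radial Ricci inequality with eigenvalue growth, for actions of simply connected nilpotent groups. Sections 3.2 and 3.3 use these two ideas, but not their results. The construction in Section 4 shrinks the links as in [GZ], and spreads positivity by a conformal change as in [Eh].

## 2. Preliminaries

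### RCD spaces

Write $\Gamma(u,v)=\langle\nabla u,\nabla v\rangle$ and $\Gamma(u)=\Gamma(u,u)$. The conditions RCD and RCD$^*$ coincide [CM, Li]. We use the following results.

**(R1)** The product of an RCD$(\kappa,N_1)$ space and an RCD$(\kappa,N_2)$ space is RCD$(\kappa,N_1+N_2)$ [EKS]. The condition RCD$(\kappa,N)$ passes to pointed measured Gromov–Hausdorff limits [EKS, GMS]. It also passes to quotients by compact Lie groups of measure-preserving isometries, with the push-forward measure [GKMS, Theorem 1.1].

**(R2)** RCD$(\kappa,N)$ spaces are proper, geodesic, locally doubling and non-branching [De]. For Lipschitz $u$, the function $\Gamma(u)^{1/2}$ equals the pointwise Lipschitz constant $\operatorname{lip}u$ almost everywhere [Ch]. If moreover $\Gamma(u)\le C^2$ almost everywhere, then $u$ is $C$-Lipschitz [AGS].

**(R3)** Suppose $[0,D]$, or $[0,\infty)$ with $D=\infty$, is RCD$(\kappa,N)$. Then its measure is $V\,dt$, with $\log V$ locally semiconcave in the interior. For each $\ell<D$,
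$$-C\le \tau:=(\log V)'\le C/t\qquad\text{on }(0,\ell]. \tag{1}$$
See [KL] and [CM, Appendix A]. In particular, $V(s)\le CV(t)$ for $s\le t\le\ell$.

**(R4)** Let $u\in D(\Delta)$ be Lipschitz with compact support. Then $\Gamma(u)\in W^{1,2}$, and for every compactly supported Lipschitz $\varphi\ge0$,
$$\int\Big[-\tfrac12\Gamma(\varphi,\Gamma(u))+\varphi(\Delta u)^2+\Delta u\,\Gamma(\varphi,u)-\varphi|\operatorname{Hess}u|^2\Big]d\mathfrak m\ \ge\ \kappa\int\varphi\,\Gamma(u)\,d\mathfrak m. \tag{2}$$
For $u,v,w$ in this class,
$$2\operatorname{Hess}u(\nabla v,\nabla w)=\Gamma(v,\Gamma(u,w))+\Gamma(w,\Gamma(u,v))-\Gamma(u,\Gamma(v,w)).$$
For test functions this is [Gi, Theorem 3.3.8]. The stated form follows by heat flow approximation. The approximating gradients are uniformly bounded, and the gradients, Laplacians and Hessians converge in $L^2$; see [Gi, Corollary 3.3.9 and Proposition 3.3.22].

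**(R5)** The following is a special case of [BKMR, Theorem A]. Let $X^n$ be compact and connected. Suppose it is a smooth Riemannian manifold outside finitely many disjoint closed manifolds, each having as a neighbourhood a smooth bundle of cones over a closed connected manifold of positive dimension. Suppose that on these neighbourhoods the metric is
$$(1+O(t^2))\,(dt^2+t^2\mathsf k+\pi^*\mathsf h),$$
where $\mathsf h$ is a metric on the base, and $\mathsf k$ is a metric on the links extended by zero on a horizontal distribution. If $\operatorname{Ric}\ge\kappa$ on the smooth part and all one-dimensional links have length at most $2\pi$, then $(X,d,\mathcal H^n)$ is RCD$(\kappa,n)$.

### Invariant metrics

A subscript $0$ on a group denotes its identity component. Fix an $\operatorname{Ad}(G)$-invariant inner product $Q$ on $\mathfrak g$, with norm $|\cdot|$. Put $\mathfrak n=\mathfrak h^\perp=T_oM$, where $o=eH$. We also write $Q$ for the normal homogeneous metric on $M$.

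This metric has nonnegative sectional curvature. The kernel of its Ricci tensor is $(\mathfrak h+[\mathfrak g,\mathfrak g])^\perp$. The following are equivalent (see [Be]):

* this kernel is zero;
* the components of $M$ have finite fundamental group;
* no nontrivial character $G_0\to S^1$ is trivial on $H_0$.

We write a family of invariant metrics on $M$ as $\mathsf g_t=Q(a_t^{-1}\cdot,\cdot)$, where $a_t$ is a positive symmetric $\operatorname{Ad}(H)$-equivariant endomorphism of $\mathfrak n$. The covector $Q(Z,\cdot)$ then has squared norm $Q(a_tZ,Z)$. Write $|Y|_t$ for the $\mathsf g_t$-norm of a vector.

For $\mathsf g=dt^2+\mathsf g_t$, the shape operator of the orbits is $A=-\frac12a'a^{-1}$. Put $\sigma=(\operatorname{tr}A^2)^{1/2}$. Then $2\sigma$ is the Hilbert–Schmidt norm of $a^{-1/2}a'a^{-1/2}$, so
$$|Q(a'Z,Z)|\le2\sigma\,Q(aZ,Z). \tag{3}$$

For smooth $a$ and $Y\in\mathfrak n$, the Riccati, Gauss and Codazzi equations give
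$$\begin{aligned}
\operatorname{Ric}(\partial_t,\partial_t)&=-\operatorname{tr}A'-\sigma^2,\qquad \operatorname{Ric}(\partial_t,Y)=(\operatorname{div}_{\mathsf g_t}A)(Y),\\
\operatorname{Ric}(Y,Y)&=\operatorname{Ric}^{\mathsf g_t}(Y,Y)-\mathsf g_t\big((A'+(\operatorname{tr}A)A)Y,Y\big).
\end{aligned}\tag{4}$$
Let $\mu$ be the invariant probability measure on $M$. Define the symmetric endomorphism $R=R_t$ by $Q(RZ,Z)=\operatorname{Ric}^{\mathsf g_t}(aZ,aZ)$. By (4), the Bakry–Émery tensor of the measure $V(t)\,dt\,d\mu$ satisfies
$$\begin{aligned}
\operatorname{Ric}_V(\partial_t,\partial_t)&=-(\log V)''-\sigma^2,\\
2V\operatorname{Ric}_V(aZ,aZ)&=Q\big(((Va')'-Va'a^{-1}a'+2VR)Z,Z\big).
\end{aligned}\tag{5}$$

## 3. Links are admissible

Let $(d,\mathfrak m)$ be an invariant RCD$(\kappa,N)$ structure on a model $X$. Let $S=Gx_0=G/K$ be an end orbit, with $G_{x_0}=K$ and link $F=K/H$. Positive constants $c,C$ may depend on all these data.

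### 3.1. Reductions

We first apply a Cheeger deformation. Put
$$d'(x,y)^2=\min_{g\in G_0}\big(d(gx,y)^2+d_Q(e,g)^2\big).$$
Then $(X,d',\mathfrak m)$ is the quotient of $X\times G_0$ by the diagonal action of $G_0$. By (R1) it is RCD$(\min(\kappa,0),N+\dim G)$. The metric $d'\le d$ is $G$-invariant and induces the same topology. After replacing $d$ by $d'$ and renaming $\kappa$ and $N$, we may assume
$$d(gx,x)\le d_Q(e,g)\qquad(g\in G_0). \tag{6}$$

Let $t=d(S,\cdot)$, and fix $\ell>0$ smaller than the length of $X/G$. Let $\gamma:[0,\ell]\to X$ be a unit speed shortest path from $x_0$ to the orbit $\{t=\ell\}$. If $g$ fixes $\gamma(s)$ with $0<s<\ell$, then $\gamma|_{[0,s]}$ followed by $g\gamma|_{[s,\ell]}$ is minimizing. Non-branching gives $g\gamma=\gamma$. So all interior points of $\gamma$ have the same isotropy group $H'\subset K$.

Since $\gamma(s)\to x_0$ in the model, we have $H'=g_sHg_s^{-1}$ with $g_sK\to eK$. By compactness, $H'$ is conjugate to $H$ in $K$. Translating $\gamma$, we may assume $H'=H$.

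The map $(t,gH)\mapsto g\gamma(t)$ now identifies $\{t<\ell\}$ with the open mapping cylinder of $M\to G/K$. It identifies $X^\circ=\{0<t<\ell\}$ with $(0,\ell)\times M$. By (R1), (R3) and invariance, $\mathfrak m=V\,dt\,d\mu$ on $X^\circ$, and (1) holds.

**Lemma 4.** *The link $F$ is connected or consists of two points.*

*Proof.* The point $x_0$ has a neighbourhood $W$ with $W\setminus S\cong U\times(0,\ell)\times F$, where $U$ is open in $G/K$. For small $t$ we have $B(x_0,3t)\subset W$.

Suppose $kH$ lies outside the component of $o$ in $F$. A shortest path from $\gamma(t)$ to $k\gamma(t)$ has length at most $2t$, so it stays in $W$. It must therefore meet $S$, and so its length is exactly $2t$. Hence the reverse of $\gamma|_{[0,t]}$ followed by $k\gamma|_{[0,t]}$ is minimizing. By non-branching there is at most one such point $kH$. Since $F$ is homogeneous, the lemma follows. ∎

From now on $F$ is connected and has positive dimension.

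### 3.2. The metric on the regular part

**Lemma 5.** *On $X^\circ$, the metric $d$ is locally bi-Lipschitz to $dt^2+Q$. The identification $(S,d)\to(G/K,Q)$ is locally Lipschitz.*

*Proof.* By (6), $d((t,p),(s,q))\le|t-s|+d_Q(p,q)$. Conversely, $|t-s|$ and $\frac12d((t,p),(t,q))$ are both at most $d((t,p),(s,q))$. It remains to bound distances within an orbit from below.

Fix $r>0$ below the injectivity radius of $(M,Q)$, and let $t$ range over a compact subset of $(0,\ell)$. By compactness, $d(\exp(Y)\gamma(t),\gamma(t))\ge c$ for $Y\in\mathfrak n$ with $r/2\le|Y|\le r$. Given $0<|Y|\le r$, choose an integer $j$ with $r/2\le j|Y|\le r$. The triangle inequality gives
$$d(\exp(Y)\gamma(t),\gamma(t))\ge c/j\ge c|Y|/r.$$
The same argument with $Y\in\mathfrak k^\perp$ applies to $S$. ∎

**Lemma 6.** *There is a family $a\in W^{1,2}_{\rm loc}(0,\ell)$, with $a_t\ge I$, such that $\Gamma(u)=|du|^2_{\mathsf g}$ almost everywhere on $X^\circ$ for every Lipschitz $u$. In the sense of distributions,*
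$$\tau'+\sigma^2\le-\kappa, \tag{7}$$
$$(Va')'\ge V\big(a'a^{-1}a'-2R+2\kappa a\big). \tag{8}$$
*In particular, $Va'$ has locally bounded variation.*

*Proof.* By Lemma 5, at a point $x$ where $u$ is differentiable we have $\operatorname{lip}u(x)=\|du_x\|$ for a norm on $T_x^*X^\circ$. This family of norms is $G$-invariant.

Apply (R2) and the parallelogram law for $\Gamma$ to rational linear combinations of coordinate functions. This shows that the norm is Euclidean at almost every point, hence along almost every orbit.

We have $\|dt\|=1$. Also $\|\xi\|\ge|\xi(\partial_t)|$, since the $t$-lines are unit speed geodesics. Differentiating $\|dt+\epsilon\xi\|^2\ge(1+\epsilon\xi(\partial_t))^2$ at $\epsilon=0$ gives $\langle dt,\xi\rangle=\xi(\partial_t)$. So the norm is dual to a metric $\mathsf g=dt^2+\mathsf g_t$. The family $a_t$ is measurable and locally bounded, and (6) gives $a_t\ge I$. Rademacher's theorem gives the formula for $\Gamma$.

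Integration by parts shows that every $u\in C_c^\infty(X^\circ)$ lies in $D(\Delta)$, with
$$\Delta u=\partial_t^2u+\tau\,\partial_tu+\Delta_{\mathsf g_t}u\in L^\infty.$$
By (R4), $\Gamma(u,v)\in W^{1,2}$ for all such $u,v$. By Lemma 5 this is locally the ordinary Sobolev space. Taking cut-off coordinate functions gives $a\in W^{1,2}_{\rm loc}$, and we use the continuous representative. The formula in (R4) shows that $\operatorname{Hess}u$ is given by the usual coordinate expression for $\mathsf g$.

Now mollify $a$ and $\log V$ in $t$. They converge locally uniformly and in $W^{1,2}_{\rm loc}$. For the mollified data and smooth $u,\varphi$, Bochner's identity says that the left side of (2) equals $\int\varphi\operatorname{Ric}_V(\nabla u,\nabla u)\,d\mathfrak m$. The integrand on the left of (2) is a polynomial of degree at most two in $(a',\tau)$, with coefficients continuous in $(a,V)$. So that side passes to the limit. The expressions in (5), the first multiplied by $V$, converge as distributions.

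Take $\varphi=\varphi_1(t)\varphi_2(p)$ with $\varphi_1,\varphi_2\ge0$ arbitrary. Choosing $u=t$ near $\operatorname{supp}\varphi$ gives (7). Choosing $u$ equal there to an arbitrary smooth function on $M$ gives (8). Finally, a positive semidefinite matrix-valued distribution is a Radon measure, so $(Va')'$ is a Radon measure. ∎

Fix $t_0\le\ell/4$, to be decreased when necessary. Let $d_t$ be the Riemannian distance of $(M,\mathsf g_t)$.

**Lemma 7.** *For $0<t\le t_0$, the subset $F\subset M$ has $d_t$-diameter at most $Ct$.*

*Proof.* By (1) and (7), $\int_{t/2}^{2t}\sigma^2\le C/t$. Hence
$$\int_{t/2}^{2t}\sigma\le C. \tag{9}$$
By (3), the metrics $\mathsf g_s$ with $s\in[t/2,2t]$ are comparable to $\mathsf g_t$, uniformly in $t$. For $p\in M$, the function
$$(s,q)\longmapsto\big(1-2|s-t|/t\big)_+\min\{d_t(p,q),t\}$$
is Lipschitz, has compact support in $X^\circ$, and has gradient bounded by a constant $C_1$ independent of $t$ and $p$. By (R2),
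$$\min\{d_t(p,q),t\}\le C_1\,d((t,p),(t,q)).$$

The set $\{t\}\times F$ lies in $\overline B(x_0,t)$. By doubling, it is covered by a bounded number of relatively open sets of $d$-diameter less than $t/C_1$. Each of these has $d_t$-diameter at most $t$. Since $F$ is connected, the lemma follows. ∎

We use Lemma 7 in the following form, obtained by lifting paths to $G$.

> **(∗)** For every $k\in K$ and $t\le t_0$, there is a path $g:[0,1]\to G$ with $g(0)=e$, $g(1)\in kH$, $Y:=g^{-1}g'\in\mathfrak n$, and $\int_0^1|Y|_t\le Ct$.

### 3.3. An upper bound for the density

**Proposition 8.** *If $\dim F\ge2$, then $V(t)\le Ct^2$ for small $t$.*

*Proof.* Let $\lambda_1^2\ge\lambda_2^2$ be the two largest eigenvalues of $a_t$, with $\lambda_i>0$. We first show that
$$\lambda_1\lambda_2\ge c\,t^{-2}. \tag{10}$$

Let $E$ be a $Q$-unit eigenvector for $\lambda_1^2$. For a path as in (∗), write $Y=\theta'E+Y^\perp$, with $Y^\perp\perp E$ and $\theta(0)=0$. Then
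$$|\theta(1)|\le Ct\lambda_1,\qquad \int_0^1|Y^\perp|\le r:=Ct\lambda_2.$$
By bi-invariance, the path $g(s)\exp(-\theta(s)E)$ has $Q$-speed $|Y^\perp|$. So $F$ lies within $Q$-distance $r$ of the curve $\{\exp(\theta E)o:|\theta|\le Ct\lambda_1\}$.

It follows that $F$ is covered by at most $3\lambda_1/\lambda_2$ closed $Q$-balls of radius $2r$. Since $F$ is a compact submanifold of dimension at least two, each such ball meets $F$ in volume at most $Cr^2$. Thus $1\le C(\lambda_1/\lambda_2)t^2\lambda_2^2$, which is (10).

For a fixed $2$-plane $\Pi\subset\mathfrak n$, the derivative of $\frac12\log\det\big(Q(a_t\cdot,\cdot)|_\Pi\big)$ is half the trace of $a^{-1/2}a'a^{-1/2}$ over a $2$-plane. Its absolute value is therefore at most $\sqrt2\,\sigma$. The maximum of these functions over $\Pi$ is $\log(\lambda_1\lambda_2)$. Put $\Lambda=\log(t_0/\epsilon)$. Then (10) and the Cauchy–Schwarz inequality give
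$$2\Lambda-C\le\sqrt2\int_\epsilon^{t_0}\sigma\,dt\le\Big(2\Lambda\int_\epsilon^{t_0}t\sigma^2\,dt\Big)^{1/2}.$$
So $\int_\epsilon^{t_0}t\sigma^2\,dt\ge2\Lambda-C$ for small $\epsilon$.

On the other hand, multiply (7) by $t$, integrate by parts, and use (1):
$$\int_\epsilon^{t_0}t\sigma^2\,dt\le C-[t\tau]_\epsilon^{t_0}+\log V(t_0)-\log V(\epsilon)\le C-\log V(\epsilon).$$
The two estimates give $V(\epsilon)\le C\epsilon^2$. ∎

### 3.4. A lower bound for the density

**Proposition 9.** *If $\pi_1(F)$ is infinite, then $V(t)\ge ct$ for small $t$.*

*Proof.* There is a nontrivial character of $K_0$ that is trivial on $H_0$. Let $L$ be its kernel, and let $Z\in\mathfrak k$ be a unit vector orthogonal to the Lie algebra $\mathfrak l$ of $L$. Then $Z$ is central in $\mathfrak k$ and lies in $\mathfrak n$. Put $\mathfrak p=\mathfrak k^\perp$.

*Step 1: a Lipschitz retraction.* Embed $G/K$ as an orbit of an orthogonal representation of $G$ [Br, Chapter 0, §5]. By Lemma 5 and compactness, this embedding is Lipschitz on $(S,d)$. Extend it coordinatewise to a Lipschitz map $\Psi$ on $X$, and average to $x\mapsto\int_Gg^{-1}\Psi(gx)\,dg$. Composing with the nearest point projection onto the orbit gives an equivariant Lipschitz retraction $\rho$ from a neighbourhood of $S$ onto $G/K$.

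Let $b(t)\in G$ be the $Q$-horizontal lift of the Lipschitz curve $\rho(\gamma(t))$, with $b(0)=e$. For $h\in H$, the curve $hb(t)h^{-1}$ is another such lift. So $b(t)$ commutes with $H$. Put
$$Z_t=\operatorname{Ad}_{b(t)}Z\in\mathfrak n,\qquad\mathfrak p_t=\operatorname{Ad}_{b(t)}\mathfrak p\subset\mathfrak n.$$
On the orbit at level $t$, the map $\rho$ is $gH\mapsto gb(t)K$. Since $\rho$ is Lipschitz, Lemma 6 gives
$$|\operatorname{pr}_{\mathfrak p_t}Y|\le C|Y|_t\qquad(Y\in\mathfrak n) \tag{11}$$
for almost every $t\le t_0$, and then for all $t\le t_0$ by continuity.

*Step 2: two estimates.* The derivative $Z_t'=\operatorname{Ad}_b[b^{-1}b',Z]$ is bounded and lies in $\mathfrak p_t$. So (11) gives
$$Q(a_tZ_t',Z_t')\le C. \tag{12}$$

The vector $Z_t$ is fixed by $\operatorname{Ad}(H_0)$. Hence $\eta=Q(Z_t,\cdot)$ is an invariant $1$-form on the compact manifold $G_0/H_0$, to which we lift $\mathsf g_t$. Since $Z_t$ is central in $\operatorname{Ad}_{b(t)}\mathfrak k$, the expression
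$$d\eta(Y_1,Y_2)=-Q(Z_t,[Y_1,Y_2])$$
depends only on the $\mathfrak p_t$-components of $Y_1$ and $Y_2$. By (11), $|d\eta|_{\mathsf g_t}\le C$.

The codifferential of $\eta$ is constant, hence zero. In the integrated Bochner formula for $\eta$ all integrands are constant, so
$$Q(R_tZ_t,Z_t)=|d\eta|_{\mathsf g_t}^2-|\nabla\eta|_{\mathsf g_t}^2\le C. \tag{13}$$

*Step 3: the function $y(t)=Q(a_tZ_t,Z_t)\ge1$ is unbounded near $0$.* Suppose it is bounded. Since $(\operatorname{Ad}_{b(t)}\mathfrak l)^\perp=\mathfrak p_t\oplus\mathbb RZ_t$, estimate (11) then also holds for the projection onto this larger space.

Fix $k\in K$ and take a path as in (∗), ending at $kh_t$ with $h_t\in H$. The path $s\mapsto g(s)b(t)L$ in $(G/L,Q)$ has length at most $Ct$. It joins $b(t)L$ to $kh_tb(t)L$. Letting $t\to0$ along a subsequence gives $kh\in L$ for some $h\in H$.

Thus $K=LH$. But $H_0\subset L$, so $LH$ is a finite union of cosets of $L$. This contradicts $\dim L=\dim K-1$.

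*Step 4: an almost monotone quantity.* Put
$$q=Q(a'Z_t,Z_t),\qquad B=|a^{-1/2}a'Z_t|,\qquad J=Vq/y.$$
By the Cauchy–Schwarz inequality, $D:=(B^2-q^2/y)^{1/2}$ is real, and $B\le D+|q|y^{-1/2}$. By (12),
$$|y'-q|\le Cy^{1/2},\qquad|Q(a'Z_t,Z_t')|\le CB.$$
Since $Va'$ is locally of bounded variation and $Z_t$ is Lipschitz, the product rule applies. Using (8), (13) and $y\ge1$, we obtain the inequality of measures
$$(Vq)'\ge V(B^2-CB-Cy).$$
Consequently
$$J'=\frac{(Vq)'}y-\frac{Vqy'}{y^2}\ge V\Big(\frac{D^2-CD}{y}-C-\frac{C|q|}{y^{3/2}}\Big)\ge-C_2V-C_2|J|.$$

Let $\omega(t)=\exp\big(C_2\int_0^t\operatorname{sgn}J\big)$. This function is Lipschitz, and is bounded above and below by positive constants. We have $(\omega J)'\ge-C_3V$. So $\omega J+C_3\int_0^tV$ agrees almost everywhere with a nondecreasing function. Let $j\in[-\infty,\infty)$ be its limit at $0$.

If $j\ge0$, then $J(t)\ge-C\int_0^tV\ge-CV(t)$. Hence $(\log y)'\ge J/V-C\ge-C$. This makes $y$ bounded near $0$, contrary to Step 3.

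So $j<0$, and $J\le-c$ almost everywhere near $0$. By (3), $2\sigma V\ge|J|\ge c$ there. Now (9) and (R3) give
$$C\ge\int_{t/2}^t\sigma\ge c\int_{t/2}^t\frac{ds}{V(s)}\ge\frac{c\,t}{V(t)}.\qquad∎$$

**Proof of (a)⇒(b) in Theorem 1.** By Lemma 4, a link that is not admissible is connected, has dimension at least two, and has infinite fundamental group. Propositions 8 and 9 then give $ct\le V(t)\le Ct^2$ for all small $t$, which is impossible. ∎

## 4. Construction of the metrics

In this section $X=X(K_-,K_+)$, and both links $F_\pm$ are admissible of dimensions $m_\pm\ge1$. We allow $X$ to be disconnected, in which case statements about RCD structures refer to its components. Let $P_\pm$ be the $Q$-orthogonal projection of $\mathfrak n$ onto $\mathfrak k_\pm\cap\mathfrak n$.

Fix a smooth, concave, nondecreasing function $f:[0,\infty)\to[0,1]$ such that:

* $f(t)=c_0t$ near $0$, with $c_0>0$;
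* $f=1$ on $[1,\infty)$;
* $\alpha:=f^{-2}-1$ equals $e^{-1/(1-t)}$ for $t<1$ close to $1$.

Such a function exists. Indeed, $(1+e^{-1/(1-t)})^{-1/2}$ is increasing and concave just to the left of $1$, with derivative tending to $0$, so it extends concavely to the origin. As $t\uparrow1$, the function $\alpha''$ decreases to $0$, and
$$\alpha+|\alpha'|=o(\alpha''),\qquad-f''=(\tfrac12+o(1))\,\alpha'',\qquad f'^2=o(\alpha''). \tag{14}$$

For $\ell>1$, define $\mathsf g=dt^2+\mathsf g_t$ on $(0,\ell)\times M$ by
$$a_t=I+\alpha(t)P_-+\alpha(\ell-t)P_+. \tag{15}$$

### 4.1. Nonnegative Ricci curvature

Consider one end alone, and drop the sign. The family $a_t=I+\alpha(t)P$ scales the fibres of $M\to G/K$ by $f$. This map is a Riemannian submersion with totally geodesic fibres, so $\operatorname{div}P=0$. Since $A=(f'/f)P$, formula (4) gives
$$\operatorname{Ric}=-m\frac{f''}f\,dt^2+\operatorname{Ric}^{\mathsf g_t}-\big(ff''+(m-1)f'^2\big)\,Q(P\cdot,\cdot). \tag{16}$$

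We claim that
$$\operatorname{Ric}^{\mathsf g_t}(Y,Y)\ge(1-f^2)^3\operatorname{Ric}^{(F,Q)}(PY,PY)\ge0. \tag{17}$$
This is clear when $f=1$. When $f<1$, put $\lambda=f^2/(1-f^2)$. The map $(g,kH)\mapsto gkH$ is a Riemannian submersion
$$(G,Q)\times(F,\lambda Q)\longrightarrow(M,\mathsf g_t),$$
whose total space has nonnegative sectional curvature. The horizontal lift of $Y$ has $F$-component $(1-f^2)PY$.

Apply O'Neill's formula, and keep only the curvature of the factor $F$ in the planes spanned by $Y$ and the fibre directions. This gives the lower bound $\lambda(1-f^2)^4f^{-2}\operatorname{Ric}^{(F,Q)}(PY,PY)$, which is (17).

If $m=1$, then (16) is nonnegative by concavity of $f$. Suppose $m\ge2$, so that $(F,Q)$ has positive Ricci curvature. By (14), $ff''+(m-1)f'^2\le0$ on $[t_1,\infty)$ for some $t_1<1$. On $[0,t_1]$ this expression is bounded, and $1-f^2$ is bounded away from zero. Hence (16) is nonnegative once $Q$ is replaced by a sufficiently small multiple.

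Fix $Q$ so that this holds at both ends, and so that every circle link has length less than $2\pi$ in the metric $c_0^2Q$.

**Proposition 10.** *For $\ell\ge2$, the metric (15) defines an invariant non-collapsed RCD$(0,n)$ structure on $X$.*

*Proof.* At each $t$, at most one of $\alpha(t)$ and $\alpha(\ell-t)$ is nonzero. So $\operatorname{Ric}\ge0$ on $(0,\ell)\times M$. Near an end, with $t$ the distance to that end, the metric is
$$dt^2+c_0^2t^2\,Q|_{\mathfrak k\cap\mathfrak n}+Q|_{\mathfrak k^\perp}.$$
Thus (R5) applies. ∎

### 4.2. Positive Ricci curvature

**Proposition 11.** *Suppose that*
$$\mathfrak g=[\mathfrak g,\mathfrak g]+\mathfrak k_-+\mathfrak k_+. \tag{18}$$
*Then, for $\ell$ slightly less than $2$, there is a function $\psi$ with $\psi(t)=\psi(\ell-t)$ such that $e^{2\psi}\mathsf g$ defines an invariant non-collapsed RCD$(\kappa,n)$ structure on $X$ with $\kappa>0$.*

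*Proof.* Put $\ell=2-2\delta$. Outside the interval $(1-2\delta,1)$ we have $\operatorname{Ric}\ge0$ by §4.1. We first show that $\operatorname{Ric}>0$ on this interval when $\delta$ is small.

Exchanging the two ends if necessary, we may assume $t\in[1-\delta,1)$. Put $\beta(t)=\alpha(\ell-t)$. Then $0<\alpha''\le\beta''\le1$. Below, $o(\cdot)$ refers to $\delta\to0$ and is uniform in $t$.

Regard Ricci tensors as quadratic forms on $\mathbb R\partial_t\oplus\mathfrak n$, and put
$$S_\pm=\tfrac12\big(m_\pm\,dt^2+Q(P_\pm\cdot,\cdot)\big).$$
By (4), the Ricci tensor of any family $a$ has the form
$$\operatorname{Ric}[a]=\Phi(a,a')+\tfrac12\operatorname{tr}(a^{-1}a'')\,dt^2+\tfrac12Q(a^{-1}a''a^{-1}\cdot,\cdot),$$
with $\Phi$ smooth. Compare (15) with $\bar a=I+\beta P_+$. By (14),
$$\operatorname{Ric}[a]=\operatorname{Ric}[\bar a]+\alpha''S_-+o(\alpha'').$$

Let $\bar{\mathsf g}_t$ be the orbit metric of $\bar a$. By (14) and (16), $\operatorname{Ric}[\bar a]\ge\operatorname{Ric}^{\bar{\mathsf g}_t}+\frac12\beta''S_+$ for small $\delta$. The form $\operatorname{Ric}^{\bar{\mathsf g}_t}$ is nonnegative by (17), and tends to $\operatorname{Ric}^{(M,Q)}$. Since $\alpha''\le\beta''\le1$, we get
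$$\operatorname{Ric}[a]\ge\alpha''\big(\operatorname{Ric}^{(M,Q)}+S_-+\tfrac12S_++o(1)\big).$$
The three fixed forms on the right are nonnegative. Their common kernel is $([\mathfrak g,\mathfrak g]+\mathfrak k_-+\mathfrak k_+)^\perp$, which is zero by (18). So $\operatorname{Ric}>0$ on $(1-2\delta,1)$ for small $\delta$. Fix such a $\delta$.

Choose a smooth function $\phi$ with $\phi(t)=\phi(\ell-t)$ and $\phi=-t^2/2$ on a neighbourhood of $[0,1-2\delta]$. Since $d\phi$ is bounded,
$$\operatorname{Ric}(e^{2\epsilon\phi}\mathsf g)\ge\operatorname{Ric}(\mathsf g)+\epsilon T-C\epsilon^2\mathsf g,\qquad T=-(n-2)\operatorname{Hess}\phi-(\Delta\phi)\,\mathsf g.$$
On $(0,1-2\delta]$, the tensor $\operatorname{Hess}\phi$ has radial eigenvalue $-1$, and its other eigenvalues are $-tf'/f$ or $0$. So $T\ge\mathsf g$ there, and likewise on $[1,\ell)$.

By continuity, $T\ge\mathsf g/2$ outside a compact subinterval of $(1-2\delta,1)$. On that subinterval $T$ is bounded and $\operatorname{Ric}(\mathsf g)\ge c\,\mathsf g$. Hence, for small $\epsilon>0$, the metric $e^{2\epsilon\phi}\mathsf g$ has a uniform positive Ricci lower bound. The conformal factor is $1+O(t^2)$ in the distance to each end, so (R5) applies with $\psi=\epsilon\phi$. ∎

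The next lemma also allows links that are points.

**Lemma 12.** *If both links of $X(K_-,K_+)$ are connected and its components have finite fundamental group, then (18) holds.*

*Proof.* Since $K_\pm\subset G_0H$, the space maps continuously to the finite set $G/G_0H$. The fibre over the identity coset is the connected set $X_0=\{(t,gH):g\in G_0\}$. So $X_0$ is a component.

If (18) fails, there is a nontrivial character $\chi:G_0\to S^1$ that is trivial on the identity components of $K_\pm$. After passing to a power, it is trivial on $K_\pm\cap G_0$. Then $(t,gH)\mapsto\chi(g)$ is a well-defined continuous map $X_0\to S^1$. Its composition with an orbit map $G_0\to X_0$ is $\chi$, which is nonzero on fundamental groups. So $\pi_1(X_0)$ is infinite. ∎

## 5. Completion of the proofs

**Proof of Theorems 1 and 2.** The implication (c)⇒(a) is trivial, and (a)⇒(b) was proved in Section 3.

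An RCD$(\kappa,N)$ space with $\kappa>0$ and $1<N<\infty$ is compact, and its universal cover has finite deck group [MW]. Models are locally contractible, so this deck group is $\pi_1$. This proves necessity in Theorem 2.

It remains to construct the structures when the links are admissible. A compact model of type III has infinite fundamental group, so the existence part of Theorem 2 concerns only type I.

*Case 1: type I, with both links of positive dimension.* Apply Proposition 10 for Theorem 1. Apply Lemma 12 and Proposition 11 for Theorem 2.

*Case 2: type I, with exactly one link of positive dimension.* Say that $F_+$ is finite. Write $K_+=H\cup wH$, with $w=e$ if $F_+$ is a point. Then $w$ normalizes $H$, and $w^2\in H$. The space $\widetilde X=X(K_-,wK_-w^{-1})$ has the equivariant involution
$$\iota(t,gH)=(\ell-t,gw^{-1}H),$$
and $\widetilde X/\iota\cong X$. Since $\operatorname{Ad}_w$ interchanges the two projections in (15), the map $\iota$ is an isometry for the metrics of Propositions 10 and 11.

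If $\widetilde X$ is connected, (R1) passes the RCD structure to $X$. The push-forward measure is $2\mathcal H^n$, which we divide by $2$. If $\widetilde X$ is disconnected, $X$ is isometric to either of its two components. This gives (c).

For Theorem 2 we need (18) for $\widetilde X$. If $F_+$ has two points, then $\widetilde X\to X$ is a double covering, and we apply Lemma 12 to $\widetilde X$. If $F_+$ is a point, Lemma 12 applied to $X$ gives $\mathfrak g=[\mathfrak g,\mathfrak g]+\mathfrak k_-$.

*Case 3: type II, with a link of positive dimension.* Take $a_t=I+\alpha(t)P$. This is the pointed measured limit, as $\ell\to\infty$, of the structures on $X(K,K)$ given by Proposition 10. So (R1) gives (c).

*Case 4: all links are finite, or $X$ has type III.* The metric $dt^2+Q$ descends to a complete smooth metric on $X$. It has nonnegative sectional curvature and totally geodesic, possibly empty, boundary. This gives (c).

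Suppose in addition that $X$ is compact with finite fundamental group. The links cannot both have two points, since $X$ would then be covered by $\mathbb R\times M$. So $X$ is $[0,1]\times M$, or its quotient by a free involution $(t,gH)\mapsto(1-t,gw^{-1}H)$.

The components of $M$ therefore have finite fundamental group. So $(M,Q)$ has positive Ricci curvature or is finite. For $N>n$, the interval $[0,1]$ with measure $\sin^{N-n}(\pi t)\,dt$ is RCD$((N-n)\pi^2,N-n+1)$. This measure is symmetric under $t\mapsto1-t$. By (R1), $X$ has an invariant RCD$(\kappa,N)$ structure with $\kappa>0$. ∎

**Proof of Corollary 3.** For type III, use the metric of Case 4.

For types I and II, we first check that $n$ is at most the essential dimension $k$. By [MN, BS], almost all of $X$ is covered by countably many Lipschitz images of subsets of $\mathbb R^k$. By Lemma 5 and the inequality $d'\le d$, the identification $X^\circ\to(0,\ell)\times M$ is locally Lipschitz for the original metric. It takes $\mathfrak m$ to a measure equivalent to the Riemannian volume. Hence $n\le k$, and under either hypothesis $n\le4$.

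By Theorem 1, every link $F=K/H$ is admissible, and it has dimension at most three. If $\dim F\in\{2,3\}$, then $F$ has a $K$-invariant metric of positive Ricci curvature. It therefore has a $K$-invariant metric of constant curvature one. In dimension two this follows from homogeneity. In dimension three it follows from Hamilton's theorem [Ha], because the normalized Ricci flow preserves isometries. If $\dim F\le1$, the cone over $F$ is $\mathbb R/\{\pm1\}$, $\mathbb R$ or $\mathbb R^2$.

In every case, the cone $C(F)$ is a flat orbifold on which $K$ acts isometrically. So $G\times_KC(F)$ is a complete Riemannian orbifold of nonnegative sectional curvature. This settles type II. In type I, two such pieces glue along $(0,\ell)\times M$ to form a compact smooth $G$-orbifold, and any invariant Riemannian metric on it has curvature bounded below. ∎
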